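\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\underline{E}}
\newcommand{\coker}{\operatorname{coker}}

\title{K-homology and K-theory of discrete planar affine groups via averaging projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Flores, Pooya and Valette determined both sides of the Baum--Connes conjecture for $\Z^2\rtimes H$, where $H$ is $SL_2(\Z)$, $GL_2(\Z)$ or $\Gamma(2)$. We give a short proof of their theorem, with explicit bases of $K_0$, that treats the two sides together. We replace irreducible representations of finite subgroups by induced ones, almost all of which are given by averaging over a subgroup. In these bases the kernels and cokernels involved can be read off, and no Smith normal form is needed. For $\Z^2\rtimes SL_2(\Z)$ we also correct one element of the known basis of $K_0$ and exhibit a unitary generating $K_1$.
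\end{abstract}

\section{Introduction}

For a countable group $G$, the Baum--Connes conjecture (BC) \cite{BCH} predicts that the assembly maps
$$\mu_i^G:K_i^G(\E G)\longrightarrow K_i(C^*_r(G)),\qquad i=0,1,$$
are bijective. Their source, the left-hand side, is the equivariant K-homology of the classifying space for proper actions. Their target, the right-hand side, is the K-theory of the reduced $C^*$-algebra. We are concerned with three groups:
\begin{enumerate}
\item $SA=\Z^2\rtimes SL_2(\Z)$;
\item $GA=\Z^2\rtimes GL_2(\Z)$;
\item $\Z^2\rtimes\Gamma(2)$, where $\Gamma(2)$ consists of the matrices in $SL_2(\Z)$ congruent to the identity modulo $2$.
\end{enumerate}
They satisfy BC by theorems of Higson--Kasparov \cite{HK} and Oyono-Oyono \cite{OO}, but this does not say what the two sides are. The answer is the main result of Flores, Pooya and Valette \cite{FPV}. The right-hand side for $SA$ had been found earlier by Walters \cite{Wa}.

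\begin{Thm}\label{main}
For the three groups, both sides of the Baum--Connes conjecture are given by the table below. In each case $\mu_0$ is an isomorphism, and it matches the bases described in the theorem named in the last column.
\begin{center}
\begin{tabular}{c|c|c|c}
Group & $K_0$ & $K_1$ & Theorem\\ \hline
$SA$ & $\Z^{14}$ & $\Z$ & \ref{SA}\\
$GA$ & $\Z^{11}$ & $0$ & \ref{GA}\\
$\Z^2\rtimes\Gamma(2)$ & $\Z^6$ & $\Z^{12}$ & \ref{Gamma}
\end{tabular}
\end{center}
\end{Thm}

The proof in \cite{FPV} passes through six wallpaper groups and treats the two sides separately. It imports computations from \cite{Fl,ELPW,Ya}, constructs three further bases using finite-dimensional representations, and reduces a series of integer matrices with up to nineteen rows. Our proof uses none of these computations, and it does not use BC for the three groups themselves. It runs as follows.
\begin{itemize}
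\item As in \cite{FPV,Wa}, we start from the action on a tree. The two sides are then the kernel and cokernel of one and the same map $\delta$ between $K_0$-groups of wallpaper groups.
\item A finite subgroup $A$ gives the projection $\frac1{|A|}\sum_{a\in A}a$, whose class is unchanged by inclusions and conjugations. Apart from one extra class for each rotation group of order $3$, $4$ or $6$, such classes provide bases of all the representation rings that occur (Lemma \ref{finite}).
\item In these bases the Bredon complex of a wallpaper group breaks into three pieces, coming from the orbit surface, the mirrors and the rotation centres. This handles all six groups at once (Proposition \ref{wallpaper}).
\item On the classes coming from finite subgroups, $\delta$ now just identifies basis elements with each other. The only exception occurs for $GA$, and is settled by an identity in the group algebra of the Klein four-group.
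\end{itemize}

The idea of splitting a Bredon complex by changing bases in the representation rings is due to Rahm \cite{Ra}, who used it for Bianchi groups. Lafont, Ortiz, Rahm and S\'anchez-Garc\'ia \cite{LORS} developed it for hyperbolic reflection groups. The K-groups of wallpaper groups were computed by Yang \cite{Ya} and L\"uck--Stamm \cite{LS}, and bases were given in \cite{ELPW,Fl,FPV}. What we add is a choice of bases, in the spirit of Artin's induction theorem, that is also adapted to the inclusions between wallpaper groups.

There are two by-products. The basis of $K_0(C^*_r(SA))$ stated in \cite{FPV} spans only a subgroup of index $2$, and we replace one of its elements (Remark \ref{correction}). We also describe a generator of $K_1(C^*_r(SA))$, which \cite{FPV} left open (Proposition \ref{unitary}).

Section 2 contains the general tools and the bases for wallpaper groups. Sections 3, 4 and 5 treat $SA$, $GA$ and $\Z^2\rtimes\Gamma(2)$ respectively.

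\section{Preliminaries}

We write $K_i(G)$ for either $K_i^G(\E G)$ or $K_i(C^*_r(G))$. Unless a side is specified, every statement is made for both. We use the following general facts, for which see \cite{MV}. Both sides are functorial for injective homomorphisms, inner automorphisms act trivially, and $\mu$ is natural. For a finite group $A$, the map $\mu_0$ is the usual identification of the representation ring $R(A)$ with $K_0(\C A)$, and inclusions of finite groups act by induction. Finally, amenable groups satisfy BC \cite{HK}.

\subsection{BC and groups acting on trees}

Let $G$ act without inversion on a tree $X$. Orient the edges invariantly, and choose sets $X_0$, $X_1$ of orbit representatives for the vertices and edges. There is a six-term exact sequence
\begin{equation}\label{six}
\cdots\to\bigoplus_{y\in X_1}K_i(G_y)\xrightarrow{\ \delta\ }\bigoplus_{x\in X_0}K_i(G_x)\to K_i(G)\to\bigoplus_{y\in X_1}K_{i-1}(G_y)\to\cdots
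\end{equation}
Here $\delta$ is the difference of the maps induced by the two embeddings of each edge group into vertex groups, and the next arrow is the sum of the maps induced by inclusion. On the right-hand side this is Pimsner's theorem \cite{Pi}. On the left-hand side it is the exact sequence of $\E G\times X$ relative to the part lying over the vertices, since $\E G\times X$ is again a model for $\E G$.

\begin{Prop}\label{tree}
Suppose that all stabilizers are amenable and have $K_1=0$. Then $K_1(G)\cong\ker\delta$ and $K_0(G)\cong\coker\delta$, where $\delta$ is taken in degree $0$. The map $\delta$ is the same on the two sides, and $\mu_0^G$ is an isomorphism.
\end{Prop}

\begin{proof}
The first assertion follows from \eqref{six}. The assembly maps of the stabilizers are isomorphisms. By naturality they intertwine the two versions of $\delta$, and the isomorphism they induce on cokernels is $\mu_0^G$.
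\end{proof}

Cokernels will be found by the following evident rule.
\begin{quote}
$(*)$ If a map $\Z^k\to\Z^N$ becomes bijective after projecting onto $k$ of the coordinates, then it is injective, and the other $N-k$ basis vectors form a basis of its cokernel.
\end{quote}

\subsection{$SL_2(\Z)$ and $GL_2(\Z)$ as amalgamated products}\label{amalgam}

Put
$$S=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad R=\begin{pmatrix}0&-1\\1&1\end{pmatrix},\qquad s=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
Then $S^2=R^3=-1$ and $SL_2(\Z)=\langle S\rangle*_{\langle-1\rangle}\langle R\rangle$, see \cite{Se}. From now on $X$ is the tree of this amalgam. Conjugation by $s$ inverts $S$ and $R$, so the action on $X$ extends to $GL_2(\Z)$, with $s$ fixing the base edge. We let $GA$ act on $X$ through its linear part. This gives
$$SA=\mathbf{p4}*_{\mathbf{p2}}\mathbf{p6},\qquad GA=\mathbf{p4m}*_{\mathbf{cmm}}\mathbf{p6m},$$
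where $\mathbf{p2},\mathbf{p4},\mathbf{p6}$ are the groups $\Z^2\rtimes F$ for $F=\langle-1\rangle,\langle S\rangle,\langle R\rangle$, and $\mathbf{cmm},\mathbf{p4m},\mathbf{p6m}$ are obtained from them by adjoining $s$.

\subsection{Representation rings of the finite subgroups}

Let $A$ be a finite subgroup of $GA$. It fixes a point of $\R^2$ and preserves a Euclidean metric. Its rotations form a cyclic group $A^+$ of order $n\in\{1,2,3,4,6\}$, and any remaining elements are reflections.

For any group $G\supset A$, let $e(A)\in K_0(G)$ be the image of the trivial representation of $A$. On the right-hand side,
$$e(A)=\Big[\frac1{|A|}\sum_{a\in A}a\Big].$$
This class depends only on the conjugacy class of $A$ in $G$, and is preserved when $G$ is enlarged. We write $[1]$ for $e(\{1\})$, and $e(\sigma)$ for $e(\langle\sigma\rangle)$. For finite $G$, the class $e(A)$ is the permutation representation on $G/A$; in particular $[1]$ is the regular representation.

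If $C$ is a rotation group of order $d\geq3$, we also choose a faithful character $\chi$ of $C$ and write $f(C)$ for its image in $K_0(G)$. On the right-hand side this is the class of $\frac1d\sum_{a\in C}\overline{\chi(a)}\,a$.

\begin{Lem}\label{finite}
\begin{enumerate}
\item[a)] If $A=A^+$, then $R(A)$ has a basis consisting of $[1]$, the $e(C)$ for the subgroups $C\neq\{1\}$, and the $f(C)$ for the subgroups of order at least $3$.
\item[b)] If $A$ contains a reflection $\sigma$, then $R(A)$ has a basis consisting of $[1]$, one $e(\tau)$ for each conjugacy class of reflections $\tau\in A$, and the $e(\langle C,\sigma\rangle)$ for the subgroups $C\neq\{1\}$ of $A^+$.
\end{enumerate}
\end{Lem}

\begin{proof}
A cyclic group of order $3$, $4$ or $6$ has exactly two generators, and they are inverse to each other. Hence each list has as many terms as $A$ has conjugacy classes. It suffices to show that its span $M$ is all of $R(A)$.

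a) We use induction on $n$, the case $n=1$ being clear. Write $R(A)=\Z[x]/(x^n-1)$, where $x$ is a faithful character, equal to $f(A)$ if $n\geq3$. The representations induced from proper subgroups span an ideal $I$, and $I\subset M$ by induction. For $n=2,3,4,6$ respectively, $I$ contains
$$1+x,\qquad 1+x+x^2,\qquad 1+x^2,\qquad (1+x^2+x^4)-x(1+x^3)=1-x+x^2.$$
So $R(A)/I$ is spanned by $e(A)$ and, if $n\geq3$, by $f(A)$.

b) For any subgroup $C\subset A^+$, the restriction of $e(\langle C,\sigma\rangle)\in M$ to $A^+$ is the sum of the characters of $A^+$ whose order divides $n/|C|$. By induction on $d\mid n$, the sum of the characters of order exactly $d$ is therefore the restriction of an element of $M$. Each such sum is a real character or a pair $\chi+\bar\chi$. These span the restriction of $R(A)$, so it remains to show that $M$ contains the kernel of restriction.

The two-dimensional irreducibles of $A$ restrict to distinct non-real pairs $\chi+\bar\chi$. The kernel is thus spanned by the differences $\lambda-\lambda\det$, with $\lambda$ one-dimensional. Choose a reflection $\tau$ such that $\sigma\tau$ generates $A^+$. A reflection has a one-dimensional fixed space in every two-dimensional irreducible, so Frobenius reciprocity gives
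\begin{equation}\label{det}
e(\sigma)+e(\tau)-[1]=e(A)-\det .
\end{equation}
For odd $n$ this is the only difference, up to sign. For even $n$ there is one more, with $\lambda(\sigma)=1$ and $\lambda(\tau)=-1$. By reciprocity again, it equals $e(\sigma)-e(\tau)$.
\end{proof}

We need one relation between these classes, the classical Brauer relation of the Klein four-group. If $V=\{1,\sigma,\tau,\sigma\tau\}$ is such a group, then
\begin{equation}\label{Klein}
e(\sigma\tau)=[1]-e(\sigma)-e(\tau)+2e(V).
\end{equation}
Indeed, the same identity holds between the corresponding projections in the commutative algebra $\C V$.

\subsection{K-homology and K-theory of the wallpaper groups}

Let $W=\Z^2\rtimes F$ with $F\subset GL_2(\Z)$ finite. The plane is a model for $\E W$. Triangulate it invariantly, so that the stabilizer $W_\Delta$ of each simplex $\Delta$ fixes $\Delta$ pointwise. The Bredon complex of $W$ has in degree $k$ the sum of the groups $R(W_\Delta)$ over the orbits of $k$-simplices. Its differential is the simplicial boundary combined with induction. Write $H_k$ for its homology.

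As the model has dimension $2$, we have $K_1(W)\cong H_1$ and a natural exact sequence
\begin{equation}\label{Bredon}
0\to H_0\to K_0(W)\to H_2\to0,
\end{equation}
whose first map is induced by the inclusions of the vertex stabilizers \cite[Part I, Theorem 5.29]{MV}. This is a statement about the left-hand side, and it holds on the right because $W$ is amenable. Let $L(W)\subset K_0(W)$ be the image of $H_0$.

\begin{Prop}\label{wallpaper}
Assume that $-1\in F$. Then $K_1(W)=0$, and $L(W)$ has a basis consisting of
\begin{itemize}
\item the class $[1]$;
\item one class $e(\tau)$ for each conjugacy class of reflections $\tau\in W$;
\item for one point $x$ in each orbit of rotation centres, the remaining elements of the basis of $R(W_x)$ in Lemma \ref{finite}.
\end{itemize}
If $F\not\subset SL_2(\Z)$, then $K_0(W)=L(W)$. If $F\subset SL_2(\Z)$, then $K_0(W)/L(W)\cong\Z$.
\end{Prop}

\begin{proof}
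Give each $R(W_\Delta)$ the basis of Lemma \ref{finite}. Basis elements other than $[1]$ and the $e(\tau)$ occur only when $\Delta$ is a rotation centre, hence only in degree $0$. Induction takes $[1]$ to $[1]$ and $e(\tau)$ to $e(\tau)$. So the Bredon complex is the direct sum of three subcomplexes.

The classes $[1]$ span the cellular chain complex of $W\backslash\R^2$. This surface is a sphere if $F\subset SL_2(\Z)$, and a disc otherwise.

The classes $e(\tau)$ are indexed by the $W$-orbits of pairs $(\tau,\Delta)$ with $\Delta$ in the mirror $\ell_\tau$ of $\tau$. They span the cellular chain complex of the disjoint union of the spaces $Z_W(\tau)\backslash\ell_\tau$, one for each conjugacy class of reflections; here $Z_W(\tau)$ is the centralizer. The point $\frac12\tau(0)$ lies on $\ell_\tau$. The half-turn $x\mapsto\tau(0)-x$ about this point belongs to $W$, commutes with $\tau$ and reverses $\ell_\tau$. Hence $Z_W(\tau)\backslash\ell_\tau$ is an interval.

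The remaining classes span a complex concentrated in degree $0$.

Thus $H_0$ has the stated basis, $H_1=0$, and $H_2=H_2(W\backslash\R^2)$. We conclude by \eqref{Bredon}.
\end{proof}

If $F\subset SL_2(\Z)$, including the case $W=\Z^2$, then $H_2$ is generated by the sum of the orbits of positively oriented triangles. So \eqref{Bredon} gives a surjection $\deg:K_0(W)\to\Z$ with kernel $L(W)$. An inclusion $W'\subset W$ of two such groups multiplies degrees by $[W:W']$, because each $W$-orbit of triangles consists of that many $W'$-orbits. For $n=2,4,6$ we fix a class $F_n\in K_0(\mathbf{pn})$ of degree $1$.

It remains to list the rotation centres. Put
$$o=(0,0),\quad c=(\tfrac12,\tfrac12),\quad m=(\tfrac12,0),\quad m'=(0,\tfrac12),\quad q=(\tfrac13,\tfrac13).$$
The group $W_x$ is isomorphic to the stabilizer in $F$ of $x$ modulo $\Z^2$. Every non-trivial rotation in our six groups has a power with linear part $-1$ or $R^2$. Modulo $\Z^2$, the fixed points of $-1$ are $o,c,m,m'$, and those of $R^2$ are $o,\pm q$. Moreover $S$ and $s$ fix $c$ and exchange $m$ and $m'$, while $R$ permutes $m,m',c$ cyclically, and $s$ fixes $q$.

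Write $C_d^x$ for the group of order $d$ of rotations about $x$, with linear parts in $\langle S\rangle$ or $\langle R\rangle$. For $x\in\{o,c,q\}$ put $D_d^x=\langle C_d^x,s\rangle$. Put also $D_2^m=\langle t,t'\rangle$, where
$$t(x_1,x_2)=(x_1,-x_2),\qquad t'(x_1,x_2)=(1-x_1,x_2).$$
The stabilizers of the rotation centres, one for each orbit, are then as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|l||c|l}
$\mathbf{p2}$ & $C_2^o,\ C_2^c,\ C_2^m,\ C_2^{m'}$ & $\mathbf{cmm}$ & $D_2^o,\ D_2^c,\ C_2^m$\\
$\mathbf{p4}$ & $C_4^o,\ C_4^c,\ C_2^m$ & $\mathbf{p4m}$ & $D_4^o,\ D_4^c,\ D_2^m$\\
$\mathbf{p6}$ & $C_6^o,\ C_2^c,\ C_3^q$ & $\mathbf{p6m}$ & $D_6^o,\ D_2^c,\ D_3^q$
\end{tabular}
\end{center}

\section{K-homology and K-theory for $SA$}

Proposition \ref{wallpaper} gives the following bases, where $ef(C)$ stands for the two classes $e(C)$, $f(C)$:
\begin{align*}
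L(\mathbf{p2}):&\quad [1],\ e(C_2^o),\ e(C_2^c),\ e(C_2^m),\ e(C_2^{m'});\\
L(\mathbf{p4}):&\quad [1],\ e(C_2^o),\ e(C_2^c),\ e(C_2^m),\ ef(C_4^o),\ ef(C_4^c);\\
L(\mathbf{p6}):&\quad [1],\ e(C_2^o),\ e(C_2^c),\ ef(C_3^o),\ ef(C_6^o),\ ef(C_3^q).
\end{align*}

\begin{Thm}\label{SA}
We have $K_0(SA)\cong\Z^{14}$ and $K_1(SA)\cong\Z$. A basis of $K_0(SA)$ consists of the nine classes listed for $L(\mathbf{p6})$, the four classes $ef(C_4^o)$, $ef(C_4^c)$, and $F_4-F_6$.
\end{Thm}

\begin{proof}
We apply Proposition \ref{tree} to
$$\delta:K_0(\mathbf{p2})\to K_0(\mathbf{p4})\oplus K_0(\mathbf{p6}),\qquad x\mapsto(x,-x).$$
Let $\delta_L$ be its restriction to the subgroups $L$. Replace the last basis element of $L(\mathbf{p2})$ by
$$w=e(C_2^m)-e(C_2^{m'}).$$
As $Sm=Rm=m'$, we have $\delta(w)=0$. The other four basis elements go to the first four basis elements of $L(\mathbf{p4})$. By $(*)$, the kernel of $\delta_L$ is $\Z w$, and its cokernel is free on the remaining $4+9$ classes.

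On degrees, $\delta$ induces the injection $\Z\to\Z^2$, $1\mapsto(2,-3)$. Its cokernel is identified with $\Z$ by $(a,b)\mapsto3a+2b$. The snake lemma now gives $\ker\delta=\Z w$ and an exact sequence
\begin{equation}\label{snake}
0\to\coker\delta_L\to K_0(SA)\to\Z\to0,
\end{equation}
in which $F_4\mapsto3$ and $F_6\mapsto2$. So $F_4-F_6$ completes the basis.
\end{proof}

\begin{Rem}\label{correction}
The list in \cite[Corollary 3.10]{FPV} consists of a basis of $\coker\delta_L$ and a class $\pm F_6$. By \eqref{snake} it spans a subgroup of index $2$. It becomes a basis when $F_6$ is replaced by $F_4-F_6$. Likewise, the map on second Bredon homology in \cite[Corollary 3.3]{FPV} is multiplication by $\pm2$ rather than an isomorphism. The K-groups stated there are unaffected.
\end{Rem}

The next result is not needed for Theorem \ref{main}. It is the only place where we use Oyono-Oyono's theorem \cite{OO}: a group acting without inversion on a tree satisfies BC with coefficients if its vertex stabilizers do. Together with \cite{HK}, it shows that $\mu_1^{SA}$ is bijective.

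\begin{Prop}\label{unitary}
Let $h$ be the half-turn about $m$, let $p=\frac12(1+h)$, and let $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. The unitary $1-p+pT$ generates $K_1(C^*_r(SA))$.
\end{Prop}

\begin{proof}
Since $T$ fixes $m$, it commutes with $h$. Put $B=\langle h\rangle\times\langle T\rangle$. Then $K_1(B)=R(\langle h\rangle)\otimes K_1(\langle T\rangle)$ on both sides, compatibly with $\mu_1^B$. So $[1-p+pT]=\mu_1^B(\xi)$, where $\xi$ is the product of $e(h)$ with a generator of $K_1^{\langle T\rangle}(\R)\cong\Z$.

Let $y$ be the base edge of $X$. As $T=S^{-1}R$, the edges $y$ and $S^{-1}y$ form a fundamental domain for $T$ on its axis, along which they have opposite orientations. In the left-hand sequence \eqref{six} for $B$ acting on this axis, $\xi$ has boundary $\pm(e(h),-e(h))$. The inclusion of the axis in $X$ maps this sequence to the one for $SA$. Hence the image of $\xi$ in $K_1^{SA}(\E SA)$ has boundary
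$$\pm\big(e(h)-e(ShS^{-1})\big)=\pm w,$$
and is a generator. Now apply $\mu_1^{SA}$.
\end{proof}

\section{K-homology and K-theory for $GA$}

We first find the conjugacy classes of reflections. Those with linear part $\sigma$ are the maps $x\mapsto\sigma x+v$ with $v\in\Z^2\cap\ker(1+\sigma)$, and conjugating by translations changes $v$ by arbitrary elements of $(1-\sigma)\Z^2$. The second lattice equals the first for $\sigma=\pm s$, and has index $2$ in it for $\sigma=t$.

The classes of reflections in $\langle-1,s\rangle$ and in $\langle R,s\rangle$ are represented by $s$ and $-s$. The same is therefore true in $\mathbf{cmm}$ and $\mathbf{p6m}$. In $\langle S,s\rangle$ they are represented by $s$ (which is conjugate to $-s$) and $t$. In $\mathbf{p4m}$ they are therefore represented by $s,t,t'$; the last two are not conjugate, since the mirror of $t'$ misses $\Z^2$. Proposition \ref{wallpaper} gives these bases:
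\begin{align*}
K_0(\mathbf{cmm}):&\quad [1],\ e(s),\ e(-s),\ e(D_2^o),\ e(D_2^c),\ e(C_2^m);\\
K_0(\mathbf{p6m}):&\quad [1],\ e(s),\ e(-s),\ e(D_2^o),\ e(D_2^c),\ e(D_3^o),\ e(D_6^o),\ e(D_3^q);\\
K_0(\mathbf{p4m}):&\quad [1],\ e(s),\ e(t),\ e(t'),\ e(D_2^o),\ e(D_4^o),\ e(D_2^c),\ e(D_4^c),\ e(D_2^m).
\end{align*}

\begin{Thm}\label{GA}
We have $K_0(GA)\cong\Z^{11}$ and $K_1(GA)=0$. A basis of $K_0(GA)$ is formed by the classes $e(A)$, where $A$ runs through
$$\{1\},\ \langle s\rangle,\ \langle t\rangle,\ D_2^o,\ D_3^o,\ D_4^o,\ D_6^o,\ D_2^c,\ D_4^c,\ D_2^m,\ D_3^q.$$
\end{Thm}

\begin{proof}
We apply Proposition \ref{tree} to
$$\delta:K_0(\mathbf{cmm})\to K_0(\mathbf{p4m})\oplus K_0(\mathbf{p6m}),\qquad x\mapsto(x,-x).$$
By \eqref{Klein} for $V=D_2^c$, in $K_0(\mathbf{cmm})$ we have
$$e(C_2^c)=[1]-e(s)-e(-s)+2e(D_2^c).$$
We may therefore replace the last basis element of $K_0(\mathbf{cmm})$ by
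$$z=e(C_2^m)-e(C_2^c).$$
In $K_0(\mathbf{p6m})$ the class $z$ vanishes, because $m$ and $c$ lie in the same orbit. In $K_0(\mathbf{p4m})$, by \eqref{Klein} for $V=D_2^m$, it becomes
\begin{equation}\label{z}
2e(D_2^m)-2e(D_2^c)+2e(s)-e(t)-e(t').
\end{equation}
The other five basis elements go to the first five basis elements of $K_0(\mathbf{p6m})$. In $K_0(\mathbf{p4m})$ they go to basis elements different from $e(t')$.

Now project onto the first five coordinates of $K_0(\mathbf{p6m})$ and the $e(t')$-coordinate of $K_0(\mathbf{p4m})$. Then $\delta$ becomes minus the identity of $\Z^6$. By $(*)$, it is injective, and the other eleven classes form a basis of its cokernel.
\end{proof}

\begin{Rem}
The basis of \cite[Theorem 4.14]{FPV} also follows. Up to conjugacy, it consists of the five irreducibles of $D_4^o$, the two two-dimensional irreducibles of $D_6^o$, the two linear characters of $D_4^c$ equal to $-1$ on $s$, and $e(D_2^m)$, $e(D_3^q)$. It suffices to check that the span $M$ of these eleven classes is $K_0(GA)$.

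First, $M$ contains the image of $R(D_4^o)$, hence that of $R(D_2^o)$. It then contains the image of $R(D_6^o)$, since each linear character of $D_6^o$ plus a two-dimensional irreducible is induced from $D_2^o$. The sum of the two characters of $D_4^c$ is induced from the character $\det$ of $D_2^c$, so $e(D_2^c)\in M$ by \eqref{det}. Next, $e(t')\in M$ because \eqref{z} vanishes in $K_0(GA)$. Finally $e(D_4^c)\in M$, by \eqref{det} for $D_4^c=\langle s,t'\rangle$.
\end{Rem}

\section{K-homology and K-theory for $\Z^2\rtimes\Gamma(2)$}

Let $G=\Z^2\rtimes\Gamma(2)$. It contains $\mathbf{p2}$ as a normal subgroup.

\begin{Lem}\label{trivial}
The conjugation action of $G$ on $K_0(\mathbf{p2})$ is trivial.
\end{Lem}

\begin{proof}
An element $g\in G$ sends $e(C_2^x)$ to $e(C_2^{gx})$. For $x\in\frac12\Z^2$ we have $gx\equiv x$ modulo $\Z^2$, so $g$ fixes $L(\mathbf{p2})$ pointwise.

Next, $K_0(\Z^2)$ is the K-homology of the torus $\R^2/\Z^2$. Its reduced part maps isomorphically onto $H_2(\R^2/\Z^2)$, on which $G$ acts trivially. So $K_0(\Z^2)$ has a $G$-fixed class of degree $1$, whose image in $K_0(\mathbf{p2})$ is a fixed class of degree $2$.

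Thus $G$ fixes pointwise a subgroup of index $2$ in the torsion-free group $K_0(\mathbf{p2})$. It therefore fixes the whole group.
\end{proof}

\begin{Thm}\label{Gamma}
We have $K_0(G)\cong\Z^6$ and $K_1(G)\cong\Z^{12}$. The inclusion $\mathbf{p2}\subset G$ is an isomorphism on $K_0$, so that $K_0(G)$ has the basis
$$[1],\ e(C_2^o),\ e(C_2^c),\ e(C_2^m),\ e(C_2^{m'}),\ F_2.$$
\end{Thm}

\begin{proof}
The group $\Gamma(2)$ is normal of index $6$ in $SL_2(\Z)$, and meets both $\langle S\rangle$ and $\langle R\rangle$ in $\{\pm1\}$. Hence every vertex and edge of $X$ has stabilizer $\mathbf{p2}$ in $G$. The connected graph $Y=G\backslash X$ has $6$ edges and $\frac62+\frac63=5$ vertices, so $H_0(Y)=\Z$ and $H_1(Y)=\Z^2$.

The embeddings of edge groups into vertex groups are conjugations by elements of $G$. By Lemma \ref{trivial}, $\delta$ is the boundary map of $Y$ tensored with the identity of $K_0(\mathbf{p2})\cong\Z^6$. Proposition \ref{tree} gives
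$$K_0(G)\cong K_0(\mathbf{p2}),\qquad K_1(G)\cong H_1(Y)\otimes K_0(\mathbf{p2})\cong\Z^{12}.\qedhere$$
\end{proof}

Theorems \ref{SA}, \ref{GA} and \ref{Gamma} give the table in Theorem \ref{main} on both sides. In each case $\mu_0$ is an isomorphism by Proposition \ref{tree}. It matches the bases by naturality, since they are built from classes of finite subgroups and of wallpaper subgroups. This completes the proof of Theorem \ref{main}.

\end{document}
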